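\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1.}}

\begin{document}
\title{Minimization of semilinear automata\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Boja\'nczyk and Lasota proved that deterministic orbit-finite automata over the integers with successor can be effectively minimized if their transition function is semilinear. We minimize these automata in deterministic polynomial time, with transitions listed as affine maps on arithmetic progressions and all numbers written in binary. Partition refinement need not terminate, but the minimal automaton can be read off after polynomially many rounds. We also prove that minimization remains effective for the timed atoms, as Boja\'nczyk and Lasota expected, and for the atoms $\Z^d$ in every dimension $d$.
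\end{abstract}

\section{Introduction}

An automaton with atoms is defined like a finite automaton, except that its states and letters are built from an infinite structure of \emph{atoms}, and are finite in number only up to automorphisms of that structure~\cite{BKL}. For atoms such as $(\N,=)$ or $(\Rat,<)$, deterministic automata can be minimized by partition refinement, which stops because pairs of states fall into finitely many orbits.

This argument fails for the \emph{integer atoms} $(\Z,+1)$, where $\Z\times\Z$ has one orbit for each difference. Boja\'nczyk and Lasota~\cite{BL} studied automata with these atoms and with a semilinear transition function. They showed that partition refinement may run forever, and that the minimal automaton is nevertheless computable. Their procedure searches for proper quotients, and uses existential Presburger arithmetic with divisibility to decide when to stop. It comes with no bound on the running time, and that logic is now known to be NEXP-complete~\cite{LOW,BCP}. They also suggested that the result should extend to the \emph{timed atoms} $(\Rat,<,+1)$.

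\para{Contribution of the paper}
Our main result, Theorem~\ref{thm:main}, is that semilinear automata with the integer atoms can be minimized in polynomial time. The input lists the affine pieces of the transition function. All numbers, including periods and sizes of finite orbits, are in binary, and the pieces may overlap. The algorithm performs polynomially many rounds of partition refinement and then discards the identifications that involve large numbers. As a corollary, language equivalence is in polynomial time.

Our second result, Theorem~\ref{thm:other}, is that the minimal automaton is computable for the timed atoms, and for the atoms $\Z^d$ with $d$ successor functions. For this result we claim no complexity bound. Neither proof uses arithmetic with divisibility.

\para{Related research}
The closest work is~\cite{BL}, and we know of no later improvement of its minimization theorem. We take from it the description of an equivalence by characteristics and offsets, the piecewise affine form of transitions, and the idea of testing a progression at two consecutive points.

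Minimization with the timed atoms was known for transitions that are quantifier-free definable from $<$ and $+1$~\cite{BLtimed}. Orbit-finite sets over atoms with function symbols are described in~\cite{O}, and recent refinement algorithms for nominal automata are in~\cite{F}. Our Proposition~\ref{prop:short} combines the equivalence test of Hopcroft and Karp~\cite{HK} with a bound on ascending chains of subgroups. Such bounds have been used for linear invariants~\cite{LOPW} and for integer weighted automata~\cite{BCSW}.

\section{Preliminaries}\label{sec:prelim}

\para{Automata with atoms}
An object is \emph{equivariant} if it is preserved by all automorphisms of the atoms. A DFA has sets $Q$ of states and $A$ of letters, each with finitely many orbits, a transition function $\delta:Q\times A\to Q$, an initial state, and a set of accepting states. All of these are assumed equivariant. By an \emph{equivalence} we always mean an equivariant equivalence relation. In particular, the equivalence generated by some pairs contains their orbits.

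Write $q\sim_k q'$ if $q$ and $q'$ accept the same words of length at most $k$, and $q\equiv q'$ if they accept the same words. The minimal automaton is the quotient of the reachable part by $\equiv$. For an equivalence $E$ on $Q$, the relation
\[
\pre(E)=\{(q,q') : \delta(q,a)\mathrel{E}\delta(q',a)\text{ for all }a\in A\}
\]
is again an equivalence. We have ${\sim_{k+1}}={\sim_0}\cap\pre(\sim_k)$, and $\equiv$ is the greatest $E$ with $E\subseteq{\sim_0}\cap\pre(E)$. This immediately gives the following.

\begin{lemma}\label{lem:coind}
Let $E$ be generated by $\equiv$ and a set $P$ of pairs of states. If $P\subseteq{\sim_0}\cap\pre(E)$, then $P\subseteq{\equiv}$.
\end{lemma}

\para{Cosets}
A \emph{coset} is a translate of a subgroup of $\Z^d$. Equivalently, it is a nonempty set closed under integer affine combinations. We often use the \emph{two-point principle}: if an affine map sends two consecutive elements of an arithmetic progression into a coset, then it sends the whole progression there.

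\para{Integer atoms}
The automorphisms of $(\Z,+1)$ are the translations. Each orbit $\tau$ of states is thus a copy of $\Z_{k_\tau}$ for some $k_\tau\ge0$, where $\Z_0=\Z$. We write its elements as $(\tau,x)$ with $x\in\Z$. The \emph{offset} of the pair $((\tau,x),(\sigma,y))$ is $y-x$, and $(\tau,\sigma,z)$ abbreviates the pair $((\tau,0),(\sigma,z))$. For an equivalence $E$ put
\[
E_{\tau\sigma}=\{z\in\Z : (\tau,\sigma,z)\in E\}.
\]
Then $E_{\tau\tau}=c_\tau\Z$ for some $c_\tau\ge0$, called the \emph{characteristic} of $\tau$. If $E_{\tau\sigma}$ is nonempty, we call $\tau$ and $\sigma$ \emph{linked}. In this case $c_\tau=c_\sigma$ and $E_{\tau\sigma}=z_{\tau\sigma}+c_\tau\Z$, where we choose $z_{\tau\sigma}$ of least absolute value. These numbers represent $E$. The \emph{height} $\|E\|$ is the maximum of $1$, all $c_\tau$ and all $|z_{\tau\sigma}|$.

Fix one letter $a$ in each orbit of $A$, and let $f_{\tau a}(x)=\delta((\tau,x),a)$. By equivariance, these functions determine $\delta$, and
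\begin{equation}\label{eq:pre}
z\in\pre(E)_{\tau\sigma}\iff f_{\tau a}(x)\mathrel{E}f_{\sigma a}(x+z)\text{ for all $a$ and all }x\in\Z .
\end{equation}
The DFA is \emph{semilinear} if the functions $f_{\tau a}$ have semilinear graphs.

\para{Representation}
A \emph{table} for a function $g:\Z\to Q$ is a finite list of \emph{rows}
\[
b+pt\ \mapsto\ (\rho,\,b'+p't)\qquad(t\in J)
\]
whose union is the graph of $g$. Here $b,b',p'\in\Z$, the \emph{period} $p$ is a positive integer, and $J$ is a nonempty interval of integers, finite or infinite. We also write a row as $x\mapsto(\rho,\alpha x+\beta)$, and call $\rho$ its \emph{target} and $\alpha=p'/p$ its \emph{slope}. Every semilinear function has a table. This is the normal form used in~\cite{BL}, except that we allow rows to overlap.

A semilinear DFA is given by its orbits, its initial state, its accepting orbits, and tables for the functions $f_{\tau a}$, with all numbers in binary. We write $s$ for the length of this description and $n\le s$ for the number of orbits of states.

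\begin{remark}
If transitions are given by quantifier-free formulas instead, the problem is hard for a trivial reason. Consider an automaton that reads two integers and accepts if their difference satisfies a Boolean combination of the conditions ``divisible by the $i$-th prime''. Its minimal automaton has one state exactly when the combination is unsatisfiable, which is coNP-hard to decide.
\end{remark}

\section{Minimizing in polynomial time}

\begin{theorem}\label{thm:main}
Given a semilinear DFA with the integer atoms, one can compute the equivalence $\equiv$ and the minimal automaton in deterministic polynomial time.
\end{theorem}

The proof rests on three propositions. The constants hidden in the $O$-notation are absolute.

\begin{proposition}\label{prop:small}
The height of $\equiv$ is at most $2^{O(n^2s)}$.
\end{proposition}

\begin{proposition}\label{prop:short}
For every $H\ge1$ there is $N=O(n^2s+n\log H)$ such that $\sim_N$ and $\equiv$ contain the same pairs $(\tau,\sigma,z)$ with $|z|\le H$.
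\end{proposition}

\begin{proposition}\label{prop:rounds}
The equivalence $\sim_k$ can be computed in time polynomial in $s$ and $k$.
\end{proposition}

We first derive the theorem, and prove the propositions in Section~\ref{sec:proofs}.

\begin{proof}[of Theorem~\ref{thm:main}]
Let $B$ be the bound of Proposition~\ref{prop:small}, and let $N=O(n^3s)$ be the bound of Proposition~\ref{prop:short} for $H=B$. Compute $\sim_N$. It contains $\equiv$ and agrees with it on offsets in $[-B,B]$, and all parameters of $\equiv$ lie in this interval. Hence $\equiv$ is obtained from $\sim_N$ as follows:
\begin{itemize}
\item replace every characteristic greater than $B$ by $0$;
\item unlink $\tau$ and $\sigma$ whenever $|z_{\tau\sigma}|>B$.
\end{itemize}
The reachable states form a union of orbits, found by following targets of rows from the initial state. Delete the other orbits. In each class of linked orbits keep one orbit $\tau$, with its tables, and declare it to be $\Z_{c_\tau}$. Rename each state $(\sigma,x)$ of this class to $(\tau,x-z_{\tau\sigma})$. The result is the minimal automaton, in the input format.
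\qed
\end{proof}

The computation of $\equiv$ does not use the initial state, so it applies to the disjoint union of two automata.

\begin{corollary}
Language equivalence of two semilinear DFA with the integer atoms, over the same alphabet, is decidable in polynomial time.
\end{corollary}

In contrast, emptiness of the intersection is undecidable~\cite{BL}.

\section{Proofs of Propositions~\ref{prop:small}--\ref{prop:rounds}}\label{sec:proofs}

\subsection{Test points, tails and defects}

Take at most three tables $g_i$ and integers $z_i$, and choose one row in each table. The integers $x$ such that every $x+z_i$ lies in the chosen row of $g_i$ form an arithmetic progression. On it, each $g_i(x+z_i)$ has a fixed orbit and a position that is affine in $x$. Select two consecutive elements of the progression, or all of them if there are fewer. We call these \emph{test points}. For all choices of rows together, test points can be computed in polynomial time, with absolute values at most $\max_i|z_i|+2^{O(s)}$.

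By the two-point principle, it suffices to check the right side of~\eqref{eq:pre} at test points, and these do not depend on $E$.

Let $m\le2^s$ be the least common multiple of the periods of all rows in the input. Given a table $g$, keep the rows that are unbounded on the right and extend them to all $t\in\Z$. The extended rows cover $\Z$. Where two of them overlap, they agree for large arguments, and hence on the whole overlap. So they form a table $g^+$, the \emph{tail} of $g$. If $x$ lies in a row of $g^+$ with slope $\alpha$, then $m\alpha\in\Z$ and
\begin{equation}\label{eq:tail}
g^+(x+u)=g^+(x)+\alpha u\qquad\text{for all }u\in m\Z .
\end{equation}
A \emph{defect} of $g$, with respect to an equivalence $E$, is an integer $x$ such that $g(x)$ and $g^+(x)$ are not $E$-equivalent.

\begin{lemma}\label{lem:defect}
Let $g,h$ be tables of the automaton and let $E$ be an equivalence.
\begin{enumerate}
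\item[(a)] If $g$ has a defect, then it has a greatest one, of absolute value at most $2^{O(s)}$. In polynomial time one can find it or report that there is none.
\item[(b)] If $g(x)\mathrel{E}h(x+z)$ for all $x$, then $g^+(x)\mathrel{E}h^+(x+z)$ for all $x$. Hence $x$ is a defect of $g$ if and only if $x+z$ is a defect of $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Defects occur only in rows bounded on the right. Intersect the progression of such a row with that of a row of $g^+$. If the intersection contains a defect, then by the two-point principle one of its last two elements is a defect. So it is enough to inspect these elements.

(b) On a residue class modulo $m$, each of $g^+(x)$ and $h^+(x+z)$ is given by a single row, and they are $E$-equivalent for large $x$. Apply the two-point principle.
\qed
\end{proof}

\subsection{The parameters of $\equiv$ are small}

We prove Proposition~\ref{prop:small}. In this subsection characteristics, links and defects refer to $\equiv$. We show that a large parameter would allow us to enlarge $\equiv$, contrary to Lemma~\ref{lem:coind}.

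\begin{lemma}\label{lem:char}
Every positive characteristic divides $m^n$.
\end{lemma}
\begin{proof}
Fix a prime $\pi$, let $v$ be the $\pi$-adic valuation, and put $e=v(m)$. Suppose that some positive characteristic has valuation greater than $ne$. The valuations of the others miss one of the $n$ intervals $(je,(j+1)e]$, where $0\le j<n$. So there is $t\ge0$ such that every orbit $\tau$ with $c_\tau>0$ is either \emph{low}, with $v(c_\tau)\le t$, or \emph{high}, with $v(c_\tau)>t+e$, and some orbit is high. For high $\tau$ put
\[
u_\tau=\frac{m}{\pi^e}\cdot\frac{c_\tau}{\pi}.
\]
Then $m$ divides $u_\tau$, and $\gcd(u_\tau,c_\tau)=c_\tau/\pi$. Let $E$ be generated by $\equiv$ and the pairs $(\tau,\tau,u_\tau)$ for high $\tau$. These pairs are in $\sim_0$ but not in $\equiv$. We reach a contradiction by showing that they are in $\pre(E)$.

Let $\tau$ be high and $g=f_{\tau a}$. By Lemma~\ref{lem:defect}, the set of defects of $g$ is bounded above and invariant under translation by $c_\tau$, so it is empty. It thus suffices to show $g^+(x)\mathrel{E}g^+(x+u_\tau)$ for every $x$. Let $x$ lie in a row of $g^+$ with target $\rho$ and slope $\alpha$. By~\eqref{eq:tail} we need $\alpha u_\tau\in E_{\rho\rho}$. Since $c_\tau$ divides $\pi u_\tau$, we know that
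\[
\pi\alpha u_\tau\in c_\rho\Z .
\]
If $c_\rho=0$, then $\alpha=0$. If $\rho$ is high, then $\alpha u_\tau\in(c_\rho/\pi)\Z\subseteq E_{\rho\rho}$. If $\rho$ is low, then $v(\alpha u_\tau)\ge v(c_\tau)-1-e\ge t\ge v(c_\rho)$, so $c_\rho$ divides $\alpha u_\tau$.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:small}]
By Lemma~\ref{lem:char}, it remains to bound $z_{\tau\sigma}$ for linked orbits of characteristic $0$. Introduce an unknown $y_{\tau\sigma}$ for each such pair. Each pair $\tau,\sigma$ contributes equations as follows, where $z=z_{\tau\sigma}$.
\begin{enumerate}
\item If some $f_{\tau a}$ has a defect, write the equation $y_{\tau\sigma}=z$. By Lemma~\ref{lem:defect}, $z$ is the difference of two greatest defects, so $|z|\le2^{O(s)}$.
\item Otherwise no $f_{\sigma a}$ has a defect either. For all $a$ and $x$, choose rows that give
\[
f_{\tau a}^+(x)=(\rho,\alpha x+\beta),\qquad f_{\sigma a}^+(x+z)=(\rho',\alpha'(x+z)+\beta').
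\]
These two states are equivalent. If $c_\rho=0$, their offset is $z_{\rho\rho'}$, and the same holds with $x+m$ in place of $x$. So $\alpha=\alpha'$, and in this case we write the equation $y_{\rho\rho'}=\alpha y_{\tau\sigma}+\beta'-\beta$.
\end{enumerate}
The system has at most $n^2$ unknowns. After multiplication by $m$, its coefficients are integers of absolute value at most $2^{O(s)}$. The numbers $z_{\tau\sigma}$ solve it. We claim that there is no other rational solution, so that Cramer's rule gives the required bound.

Otherwise, by scaling a solution of the homogeneous system, we find a different solution $y$ with all $y_{\tau\sigma}-z_{\tau\sigma}$ in $m^{n+1}\Z$. Let $E$ be generated by $\equiv$ and the pairs $(\tau,\sigma,y_{\tau\sigma})$. These pairs are in $\sim_0$, since linked orbits agree on acceptance. We check that they are in $\pre(E)$.

In case~1 the pair is already in $\equiv$. In case~2 there are no defects, so we may work with tails. By~\eqref{eq:tail},
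\[
f^+_{\sigma a}(x+y_{\tau\sigma})=f^+_{\sigma a}(x+z)+\alpha'(y_{\tau\sigma}-z).
\]
If $c_\rho>0$, the last term is a multiple of $m^n$ and hence of $c_\rho$, so this state is equivalent to $f^+_{\tau a}(x)$. If $c_\rho=0$, its offset from $f^+_{\tau a}(x)$ is $\alpha y_{\tau\sigma}+\beta'-\beta=y_{\rho\rho'}$, so the two states are $E$-equivalent.

By Lemma~\ref{lem:coind}, all pairs $(\tau,\sigma,y_{\tau\sigma})$ are in $\equiv$. As the characteristics are $0$, this forces $y_{\tau\sigma}=z_{\tau\sigma}$ throughout, a contradiction.
\qed
\end{proof}

\subsection{Short words distinguish close states}

\begin{proof}[of Proposition~\ref{prop:short}]
First, an equivalence generated by pairs whose offsets are at most $L$ in absolute value has height at most $n\max(L,2^s)$. To see this, view the pairs as weighted edges between orbits, add a loop of weight $k_\tau$ at each $\tau$, and take a spanning forest. Paths in the forest provide offsets between linked orbits. The characteristic of a component is the greatest common divisor of the weights of its fundamental cycles.

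Let $|z|\le H$ and let $C_0$ be generated by $(\tau,\sigma,z)$. Let $C_{j+1}$ be the least equivalence with $C_j\subseteq C_{j+1}\cap\pre(C_{j+1})$. It is generated by the pairs that represent $C_j$, together with the pairs in~\eqref{eq:pre} at their test points. Hence $\|C_{j+1}\|\le2^{O(s)}\|C_j\|$.

Call a step \emph{big} if it links two orbits that were not linked, or makes a zero characteristic positive. There are at most $2n$ big steps, and the other steps do not increase the height. So all heights are at most $H^*=2^{O(ns)}H$. A step that is not big either changes nothing, or replaces a positive characteristic by a proper divisor. The latter happens at most $n\log_2H^*$ times. Therefore $C_N=C_{N+1}$ for $N=2n+\lceil n\log_2H^*\rceil$, which means $C_N\subseteq\pre(C_N)$.

Suppose that $(\tau,\sigma,z)$ is in $\sim_N$. By induction, $C_j\subseteq{\sim_{N-j}}$ for $j\le N$. Thus $C_N\subseteq{\sim_0}\cap\pre(C_N)$, and so $C_N\subseteq{\equiv}$.
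\qed
\end{proof}

\subsection{One round of refinement}

Fix an equivalence $E$ and two tables $g,h$, and regard $g,h$ as functions into $Q/E$. By~\eqref{eq:pre}, a round of refinement amounts to computing sets of the form
\[
S=\{z\in\Z : g(x)=h(x+z)\text{ for all }x\}.
\]
Since $m$ may be exponential, we cannot try every residue of $z$ modulo $m$. We will instead determine a residue of $z$ one small factor at a time.

\begin{lemma}\label{lem:round}
The set $S$ can be computed in time polynomial in $s$ and $\log\|E\|$. If all positive characteristics of $E$ divide $m^k$, then $S$ is empty, or a single integer of absolute value at most $2^{O(s)}\|E\|$, or a residue class modulo a divisor of $m^{k+1}$.
\end{lemma}

\begin{proof}[of Proposition~\ref{prop:rounds}]
All characteristics of $\sim_0$ equal $1$. The set $(\sim_{k+1})_{\tau\sigma}$ is empty if $\tau$ and $\sigma$ disagree on acceptance. Otherwise it is the intersection, over all $a$, of the sets $S$ for $E={\sim_k}$, $g=f_{\tau a}$ and $h=f_{\sigma a}$. By Lemma~\ref{lem:round} and induction, the positive characteristics of $\sim_k$ divide $m^k$, and $\|{\sim_k}\|\le2^{O(sk)}$. So each round takes polynomial time.
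\qed
\end{proof}

It remains to prove Lemma~\ref{lem:round}. If $g$ or $h$ has a defect, Lemma~\ref{lem:defect} leaves at most one candidate for $z$, the difference of the greatest defects, and we check it at test points. From now on we may therefore assume $g=g^+$ and $h=h^+$.

Two elements of the same orbit of $Q/E$ have a difference in $\Z_c$, where $c$ is the characteristic. Explicitly, $(\rho',x')-(\rho,x)=x'-x-z_{\rho\rho'}$. Say that $g$ is \emph{straight} on a residue class $C$ modulo $\mu$ if $g(C)$ lies in one orbit and $g(x+\mu)-g(x)$ is constant on $C$. This fails exactly when, for some $x\in C$, the values $g(x)$, $g(x+\mu)$, $g(x+2\mu)$ do not lie in one orbit or have nonzero second difference. Once three rows are chosen, the second difference is affine in $x$. Using test points, we can thus find in polynomial time a class modulo $\mu$ on which $g$ is not straight, if there is one. By intersecting the progressions with $C$, we can also test a given class $C$. The same applies to $h$.

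\begin{lemma}\label{lem:align}
In polynomial time one can either conclude that $S$ is empty, or compute a divisor $\mu$ of $m$ and an integer $0\le y<\mu$ such that $S\subseteq y+\mu\Z$ and $g$ is straight on every class modulo $\mu$.
\end{lemma}
\begin{proof}
Start with $\mu=1$ and $y=0$. We maintain that $\mu$ divides $m$ and $S\subseteq y+\mu\Z$. Suppose that $g$ is not straight on $C=b+\mu\Z$. We show how to at least double $\mu$, which can happen at most $s$ times.

A row of $g$ that meets $C$ does so in a class modulo $\mu e$, for some $e$ with $\mu e\mid m$, and $g$ is straight on that class. At most $s$ rows cover $C$, so by density one of them has $e\le s$. Now let $e$ be least such that $\mu e\mid m$ and $g$ is straight on some class modulo $\mu e$ inside $C$. Then $2\le e\le s$, so we find $e$ by trying all possibilities.

Call $x$ \emph{good} if $g$ is straight on $x+\mu e\Z$. The \emph{kind} of a good $x$ consists of the orbit of $g(x)$ and the difference $g(x+\mu e)-g(x)$. Define a label $\lambda_g(x)$ as follows. It is blank if $x$ is not good. Otherwise it consists of the kind of $x$ and all pairs
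\[
\bigl(j,\ g(x+\mu j)-g(x)\bigr)
\]
such that $1\le j<e$ and $x+\mu j$ is good and of the same kind as $x$. Adding $\mu e$ to $x$ preserves goodness and kind, and adds the same amount to both terms of each displayed difference. So $\lambda_g$ has period $\mu e$. Define $\lambda_h$ in the same way, with the same $\mu$ and $e$. Labels are computable in polynomial time.

We claim that the word $w_g=\lambda_g(b)\,\lambda_g(b+\mu)\cdots\lambda_g(b+\mu(e-1))$ has $e$ distinct cyclic rotations. If not, then $\lambda_g$ has period $\mu j$ on $C$ for a proper divisor $j$ of $e$. Take a good $x\in C$. All points $x'$ of $x+\mu j\Z$ have the same label. So they have the same kind, and the same value of $g(x'+\mu j)-g(x')$. Thus $g$ is straight on $x+\mu j\Z$, contrary to the choice of $e$.

If $z=y+\mu i\in S$, then $\lambda_g(x)=\lambda_h(x+z)$ for all $x$. So rotating the word $\lambda_h(b+y)\cdots\lambda_h(b+y+\mu(e-1))$ to the left by $i$ places gives $w_g$. By the claim, at most one $i\in\{0,\ldots,e-1\}$ has this property. If there is none, then $S$ is empty. Otherwise replace $(\mu,y)$ by $(\mu e,y+\mu i)$.
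\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:round}]
Take $\mu$ and $y$ from Lemma~\ref{lem:align}. We have $y+\mu i\in S$ if and only if $g(x-\mu i)=h(x+y)$ for all $x$. By straightness, this says that for all $x$ the values $g(x)$ and $h(x+y)$ lie in one orbit and
\[
\bigl(h(x+y)-g(x)\bigr)+i\cdot\bigl(g(x+\mu)-g(x)\bigr)=0 .
\]
For fixed $i$ and a fixed choice of three rows, the left side is affine in $x$. So it suffices to impose the condition at test points, which do not depend on $i$. If the orbits differ at a test point, then $S$ is empty. Otherwise we get $O(s^3)$ linear congruences in the single unknown $i$. Each is modulo a characteristic of $E$, and is an equation when that characteristic is $0$. The coefficients have absolute value at most $2^{O(s)}\|E\|$.

Euclid's algorithm solves this system in polynomial time. The solution set is empty, or a single integer determined by one of the equations, or a residue class whose modulus divides the least common multiple of the positive characteristics. Since $\mu\mid m$, the set $S$ has the stated form.
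\qed
\end{proof}

\section{Minimizing with other atoms}

We now consider the timed atoms $(\Rat,<,+1)$, and the atoms $\Z^d$ with one successor function for each coordinate. For the timed atoms put $d=1$. In both cases the translations by $z\in\Z^d$ are automorphisms, and they commute with all automorphisms.

By \emph{definable} we mean first-order definable in $(\Rat,<,+,\Z)$, where an atom in $\Z^d$ counts as $d$ integers. This theory is decidable, and its definable sets of integer vectors are effectively semilinear. Both facts follow by splitting each variable into its integer and fractional parts, see~\cite{W,GS}.

A \emph{semilinear DFA} is now presented as follows. Its states and its letters are each given as a finite disjoint union of orbits of tuples of atoms, modulo a definable equivalence. The triples of tuples that represent transitions form a definable set. For the integer atoms this gives the automata of Section~\ref{sec:prelim}, since $\Z_k$ is a quotient of $\Z$.

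\begin{theorem}\label{thm:other}
Given a semilinear DFA with the timed atoms, or with the atoms $\Z^d$ for any given $d$, one can compute the minimal automaton. It is again a semilinear DFA.
\end{theorem}

Both cases follow from one statement about semilinear relations. A \emph{pair system} consists of a finite set $I$ of \emph{types}, a subset $I_0\subseteq I$, and semilinear relations $R_{ij}\subseteq\Z^d\times\Z^d$ for $i,j\in I$. Put $D^0_i=\Z^d$ for $i\in I_0$ and $D^0_i=\emptyset$ otherwise, and let
\[
D_i^{k+1}=\{z\in D^0_i : R_{ij}(z)\subseteq D_j^k\text{ for all }j\},\qquad D_i=\bigcap_kD_i^k .
\]
The system is \emph{regular} if every nonempty $D_i^k$ is a coset, and for every nonempty $D_i$ there is a type $i'$ with $D_{i'}=D_i-D_i$. The first condition implies that every nonempty $D_i$ is a coset.

\begin{proposition}\label{prop:system}
Given a regular pair system, one can compute the sets $D_i$.
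\end{proposition}

\begin{proof}[of Theorem~\ref{thm:other}]
For the atoms $\Z^d$, the orbit of a tuple $(x_a)$ is determined by the differences $x_a-x_b$. For the timed atoms it is determined by the integers $\lfloor x_a-x_b\rfloor$. Indeed, if these agree for two tuples, then $x_a+l\mapsto y_a+l$, for $l\in\Z$, is an order isomorphism, and it extends to an automorphism by linear interpolation. In both cases, lying in the same orbit is definable.

Let $p,q$ be tuples that represent states. If both are nonempty, translate $q$ by an element of $\Z^d$ so that the first atoms of $p$ and $q$ are at distance less than $1$. All differences in the concatenated tuple are then bounded, so it lies in one of finitely many orbits. Hence we can compute finitely many pairs $(p_i,q_i)$, $i\in I$, such that every pair $(p,q)$ lies in the orbit of some $(p_i,q_i+z)$. We add the pairs $(q_i,q_i)$ to this list.

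Let $I_0=\{i : p_i\sim_0q_i\}$. Let $(z,z')\in R_{ij}$ if some letter takes $(p_i,q_i+z)$ to a pair of states that has a representative in the orbit of $(p_j,q_j+z')$. This relation is definable, hence effectively semilinear. By induction,
\[
D^k_i=\{z : p_i\sim_kq_i+z\},\qquad\text{and so}\qquad D_i=\{z : p_i\equiv q_i+z\}.
\]
For any equivalence $E$, the set $\{z : p_i\mathrel{E}q_i+z\}$ is empty or a coset of the subgroup $\{z : q_i\mathrel{E}q_i+z\}$. So the system is regular, and Proposition~\ref{prop:system} yields a formula that defines $\equiv$. The reachable orbits are found by a search in a finite graph with decidable edges. We keep these orbits, replace the equivalence on tuples by $\equiv$, and close the set of transitions under $\equiv$.
\qed
\end{proof}

\section{Proof of Proposition~\ref{prop:system}}

Membership in $D_i$ is decidable. Indeed, if $z\notin D_i$, this is witnessed by one of the computable sets $D_i^k$. If $z\in D_i$, this is witnessed by a family of sets $Y_j\subseteq D^0_j$, each empty or a coset, that is closed under the relations $R$ and has $z\in Y_i$. Such families can be enumerated and checked in Presburger arithmetic.

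Call a quantity \emph{bounded} if it is at most a computable function of the pair system. It suffices to prove that each nonempty $D_i$ is generated, as a coset, by vectors of bounded norm, since we can then test all such vectors. We do this in three steps:
\begin{enumerate}
\item we replace the relations by affine maps, guarded by inequalities and residues;
\item we remove the inequalities;
\item we show that the generators of the sets $D_i$ solve bounded linear systems.
\end{enumerate}

\subsection{From relations to rules}

A \emph{rule} modulo $m$ is a tuple $(i,j,P,r,\phi)$. Here $i,j$ are types, $P$ is a polyhedron given by finitely many inequalities $\ell\ge0$ with integer affine forms $\ell$, the set $r$ is a residue class of $\Z^d$ modulo $m$, and $\phi$ is a rational affine map with $\phi(r)\subseteq\Z^d$. The rule \emph{applies} at the points of $P\cap r$.

\begin{lemma}\label{lem:rules}
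One can compute $m\ge1$ and finitely many rules modulo $m$ such that, for every $z$ and every $Y$ that is empty or a coset, $R_{ij}(z)\subseteq Y$ if and only if $\phi(z)\in Y$ for all rules $(i,j,P,r,\phi)$ that apply at $z$.
\end{lemma}
\begin{proof}
It is enough to treat a linear relation $\{(b+Mu,\,b'+M'u) : u\in\N^l\}$. Let $u(z)$ be the lexicographically least $u\in\N^l$ with $b+Mu=z$, if there is one. We use the Graver basis~\cite{G}: there is a computable finite set $G$ of integer vectors in $\ker M$ such that every integer vector $w\in\ker M$ is a sum of elements of $G$, each lying coordinatewise between $0$ and $w$.

Apply this to $w=u-u(z)$, where $u\in\N^l$ is any solution of $b+Mu=z$. It shows that $u$ is an integer affine combination of those vectors $u(z)+g$, for $g\in G\cup\{0\}$, that are nonnegative. So it suffices to test the values of the finitely many partial functions
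\[
z\mapsto b'+M'(u(z)+g),\qquad\text{defined when $u(z)$ exists and }u(z)+g\ge0 .
\]
These functions are Presburger definable. By quantifier elimination, each is affine on each of finitely many pieces $P\cap r$ that cover its domain. Take a common modulus $m$ that also clears all denominators, and discard the empty pieces.
\qed
\end{proof}

\subsection{Removing the inequalities}

Let $U_i^k\subseteq\Rat^d$ be the affine hull of $D_i^k$. These spaces decrease with $k$, so the tuple $(U_i^k)_{i\in I}$ changes at most $|I|(d+1)$ times. Let $(U_i)_{i\in I}$ be its final value.

\begin{lemma}\label{lem:hull}
Each $U_i$ is defined by equations with bounded integer coefficients.
\end{lemma}
\begin{proof}
Suppose that all $U_j^k$ are defined by equations with coefficients at most $H$ in absolute value. Since the number of changes is bounded, it suffices to bound the equations of a nonempty $U_i^{k+1}$ computably in terms of $H$, independently of $k$.

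A coset is the intersection of its affine hull with a union of residue classes. By Lemma~\ref{lem:rules}, $D_i^{k+1}$ is therefore a finite union of sets $P'\cap r'$, where $r'$ is a residue class, whose modulus we do not control, and $P'$ is a polyhedron whose defining forms are bounded in terms of $H$.

Call a defining form of $P'$ \emph{thin} if it has a maximum on $P'$. This maximum is bounded in terms of $H$. Slice $P'$ by fixing integer values of all thin forms. Each of the other forms increases along some recession direction of $P'$. Along the sum of these directions, all the other forms increase and the thin forms are constant. Hence, if a slice meets $r'$, the affine hull of the intersection is the whole subspace given by the fixed values of the thin forms.

A coset cannot be covered by finitely many proper affine subspaces of its hull. So $U_i^{k+1}$ is one of the subspaces just described.
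\qed
\end{proof}

Let $W_i$ be the set of integer points of $U_i$ whose residue class modulo $m$ meets $D_i$. For each nonempty $D_i$, choose an integer vector $v_i$ parallel to $U_i$ such that every form $\ell$ in the rules that is nonconstant on $U_i$ is nonconstant along $v_i$. For $z\in U_i$ and the polyhedron $P$ of a rule, the truth value of $z+tv_i\in P$ is eventually constant as $t\to\infty$, and the eventual value does not depend on $z$.

Call a rule $(i,j,P,r,\phi)$ \emph{active} if $r$ meets $D_i$ and this eventual value is true. Call a family of sets $Y_i\subseteq W_i$ \emph{closed} if $\phi(Y_i\cap r)\subseteq Y_j$ for every active rule. Note that this condition no longer mentions $P$.

\begin{lemma}\label{lem:closed}
The family $(D_i)$ is the greatest closed family.
\end{lemma}
\begin{proof}
Fix $k$, and a type $i$ with $D_i\neq\emptyset$. Since $U_i\subseteq U_i^{k+1}$, there is a positive multiple $t_0$ of $m$ such that $D_i^{k+1}$ is invariant under translation by $t_0v_i$. Take an active rule $(i,j,P,r,\phi)$ and $z\in D_i\cap r$. For all large multiples $t$ of $t_0$, the rule applies at $z+tv_i\in D_i^{k+1}$, so $\phi(z+tv_i)\in D_j^k$. As $D^k_j$ is a coset, it follows that
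\begin{equation}\label{eq:inv}
\phi(z)\in D_j^k\qquad\text{and}\qquad D_j^k+\phi(t_0v_i)-\phi(0)=D_j^k .
\end{equation}
The first part, for all $k$, shows that $(D_i)$ is closed.

Let $(Y_i)$ be closed. We prove $Y_i\subseteq D_i^k$ by induction on $k$. This holds for $k=0$, because $W_i$ is empty when $D_i$ is. For the step, let $z\in Y_i$ and let $t$ be a large multiple of $t_0$. Every rule $(i,j,P,r,\phi)$ that applies at $z+tv_i$ is active and has $z\in r$. So $\phi(z)\in Y_j\subseteq D_j^k$, and the second part of~\eqref{eq:inv} gives $\phi(z+tv_i)\in D_j^k$. By Lemma~\ref{lem:rules} we get $z+tv_i\in D_i^{k+1}$, and hence $z\in D_i^{k+1}$.
\qed
\end{proof}

\subsection{Bounding the generators}

We use the Euclidean norm. Every lattice $\Lambda\subseteq\Z^d$ has a basis $(u_l)$ with $\prod_l|u_l|\le\kappa\det\Lambda$, where $\kappa=2^{d^2}$~\cite{LLL}. Each $u_l$ is then at distance at least $|u_l|/\kappa$ from the span of the others, so
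\begin{equation}\label{eq:reduced}
w=\sum_lc_lu_l\qquad\text{implies}\qquad|c_l|\,|u_l|\le\kappa|w|\quad\text{for all }l.
\end{equation}
For each nonempty $D_i$, choose a shortest vector $z_i\in D_i$ and such a basis $(u_{il})_l$ of $D_i-D_i$, using the same basis for equal lattices. Call all these vectors \emph{generators}. There are at most $N=|I|(d+1)$ of them. Starting from $H=1$ and applying the next lemma at most $N$ times, we bound all generators, which proves Proposition~\ref{prop:system}.

\begin{lemma}
Let $H\ge1$, and let $X$ be the least norm of a generator that is longer than $H$. Then $X$ is at most a computable function of the pair system and $H$.
\end{lemma}
\begin{proof}
Compute $K\ge2$ such that $2\kappa|\phi(w)|\le KT$ for all rules, all $T\ge1$ and all $w$ with $|w|\le(1+2md)T$. By the pigeonhole principle there is $T$, with $X\le T\le XK^N$, such that no generator has norm in $(T,KT]$. So each generator is \emph{small}, of norm at most $H$, or \emph{medium}, of norm in $[X,T]$, or \emph{large}, of norm above $KT$. Call a type $i$ \emph{near} if $D_i\ne\emptyset$ and $z_i$ is not large. For near $i$ and an integer vector $c$, put
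\[
w_i(c)=z_i+\sum_lc_lu_{il},
\]
where the sum ranges over the basis vectors that are not large.

Take an active rule $(i,j,P,r,\phi)$ with $i$ near, and a vector $c$ with entries in $\{0,\ldots,2m-1\}$ such that $w_i(c)\in r$. The vector $w'=\phi(w_i(c))$ lies in $D_j$ and has norm at most $KT/(2\kappa)$. Since $|z_j|\le|w'|$, the type $j$ is near. By~\eqref{eq:reduced}, the coordinates $c'_l$ of $w'-z_j$ satisfy $|c'_l|\,|u_{jl}|\le KT$. They thus vanish at large basis vectors, and are at most $K^{N+1}$ in absolute value at medium ones. We obtain an identity
\begin{equation}\label{eq:identity}
\phi(w_i(c))=w_j(c').
\end{equation}

Turn all these identities into one system over the integers, as follows.
\begin{itemize}
\item Replace each medium generator of each near type by an unknown vector.
\item In each identity, replace each coefficient $c'_l$ of a small basis vector by a fresh unknown integer.
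\item Require each unknown vector to be congruent modulo $m$ to the generator it replaces. Require it to lie in $U_i$ if it replaces $z_i$, and to be parallel to $U_i$ if it replaces $u_{il}$.
\end{itemize}
This is a system of linear equations and congruences, and the original values solve it. By Lemma~\ref{lem:hull} and the estimates above, its size is bounded in terms of $H$. Its solutions therefore form a coset generated by solutions that are bounded in terms of $H$.

Take any solution, and let $\tilde w_i(c)$ be $w_i(c)$ with the new vectors substituted. Let $Y_i$ be the coset of all $\tilde w_i(c)$ if $i$ is near, and let $Y_i=\emptyset$ otherwise. We claim that this family is closed. The vector $\tilde w_i(c)$ lies in $U_i$ and is congruent to $w_i(c)$ modulo $m$. So $Y_i\subseteq W_i$, and $\tilde w_i(c)\in r$ if and only if $w_i(c)\in r$. The set of such $c$ is a union of residue classes modulo $m$, so each member is an integer affine combination of members with entries in $\{0,\ldots,2m-1\}$. For the latter, \eqref{eq:identity} gives $\phi(\tilde w_i(c))\in Y_j$. This proves the claim, and Lemma~\ref{lem:closed} gives $Y_i\subseteq D_i$.

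Finally, consider the generator of norm $X$, which is medium. If it is $z_i$, then a bounded solution provides a bounded element of $D_i$, and $z_i$ is no longer than this element. If it is $u_{il}$, then by regularity we may take $i$ such that $D_i$ is a subgroup. Then $z_i=0$, the type $i$ is near, and every solution replaces $u_{il}$ by an element of $D_i$. So $u_{il}$ is an integer combination of bounded elements of $D_i$. One of these, say $w$, has a nonzero coordinate at $u_{il}$, and~\eqref{eq:reduced} gives $X\le\kappa|w|$.
\qed
\end{proof}

\end{document}
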